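\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\hSig}{\widehat\Sigma}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\prox}{\mathrm{prox}}
\newcommand{\wid}{\mathrm{wid}}
\newcommand{\sgn}{\mathrm{sign}}

\title{EqLasso: Recovering the Law of the Clean Lasso\\ in High-dimensional Error-in-variables Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corrections of the Lasso for noisy or missing covariates are usually judged by whether their error bounds resemble those of the Lasso on clean data. We show that much more is possible: a polynomial-time estimator can reproduce the entire distribution of a clean estimator. Our method, EqLasso, sees only covariates with Gaussian measurement error or randomly missing entries. Its target is the Lasso computed from the true covariates, with a Gaussian perturbation of the order that the corruption makes unavoidable. Under a sparse eigenvalue condition, the total variation distance between the two is exponentially small in $n$. This holds for every response vector, with no linear model and with up to order $n/\log p$ selected variables. A general theorem covers every norm penalty and every fixed design, and assumes only local stability of the clean estimator. Both results rest on an exact identity: the expected signed count of the roots of our estimating equation is the law of the clean estimator.

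\medskip\noindent
\emph{MSC:} Primary 62J07; secondary 62E15, 60G15.\\
\emph{Keywords:} Error in variables, high-dimensional regression, Kac--Rice formula, Lasso, missing data, total variation.
\end{abstract}

\section{Introduction}

The Lasso \cite{lasso} and its relatives are standard tools for regression with many predictors, and their behavior on clean data is known in great detail. Given an $n\times p$ design $X$, a response $y$ and a convex penalty $P$, they minimize
\begin{equation}\label{eq:clean}
\frac1{2n}\|y-X\beta\|^2+\lam P(\beta).
\end{equation}
In genomics, surveys and many other applications, $X$ is recorded with error or with gaps. Substituting the recorded matrix for $X$ in (\ref{eq:clean}) gives a biased estimator \cite{rose10}.

Several remedies are available. Loh and Wainwright \cite{loh12} replace $\Sigma=X'X/n$ by an unbiased but indefinite estimate and solve a non-convex program. Datta and Zou \cite{coco} restore convexity by projecting that estimate onto the positive semi-definite cone. Their estimator, CoCoLasso, is designed to stay close to the minimizer of (\ref{eq:clean}). Closeness is controlled through the largest entry of the error in $\Sigma$, and for an $s$-sparse coefficient vector the analysis needs $n\gg s^2\log p$. The conic estimator of \cite{brt} attains the minimax rate when $s^2\log p\lesssim n$. For sub-Gaussian random designs, error bounds and support recovery are known under weaker scalings \cite{loh12,loh17,rz}; see also \cite{sft}. Debiasing gives asymptotic normality of individual coefficients \cite{bck,wang}. In \cite{bck} this requires sparse rows of the precision matrix and $s\log(np)=o(\sqrt n)$.

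Each of these results re-proves one property of the clean estimator for one corrected estimator. A more basic question is whether an estimator built from corrupted data can have the \emph{same distribution} as the clean one. If so, every statement about the clean estimator carries over at once, whether it concerns a norm of the error, the selected model or the false positives.

In this article we show that the answer is yes, once the clean estimator is given an unavoidable amount of extra noise. The target is the minimizer of
\begin{equation}\label{eq:target}
\frac1{2n}\|y+\tau Rh-X\beta\|^2-\frac{\tau L}{\sqrt n}\,g'\beta+\lam P(\beta),
\qquad h\sim N(0,I_n),\quad g\sim N(0,I_p).
\end{equation}
Here $h$ and $g$ are independent, $\tau$ is the level of corruption, and $R,L$ are scales for the coefficients and the residuals. This is a convex problem in the \emph{true} design, and it reduces to (\ref{eq:clean}) at $\tau=0$. It is the randomized Lasso of selective inference \cite{tt,sampling}, also known as objective perturbation \cite{cms}.

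We propose the \emph{Equalized Lasso (EqLasso)}, which never sees $X$. Suppose that $\tau$ is bounded, that the $k$-sparse eigenvalues of $\Sigma$ lie between two positive constants, and that $n\gtrsim k\log(ep/k)$. We prove that, for every $y$ and every $\lam\gtrsim\|y\|/\sqrt{nk}$, EqLasso is within total variation distance $e^{-cn}$, times a polynomial factor, of the $\ell_1$-penalized solution of (\ref{eq:target}). For a general penalty we need no uniform condition on the design. It suffices that the clean solution is locally well conditioned along its regularization path, and that $n$ exceeds a constant multiple of its local dimension. To our knowledge no such equivalence in law was available for error-in-variables regression.

The new device is to add artificial noise whose size depends on the candidate $\beta$, so that the total noise in the estimating equation does not. The other ingredients have precedents. Using one replicate as an instrument for another is classical \cite{fuller}. Adding pseudo-errors goes back at least to SIMEX \cite{simex}, and splitting a Gaussian observation in two is known as data fission \cite{fission}. The density of the Lasso was obtained by a change of variables in \cite{zhou14,sampling}. That signed counts of Gaussian zeros have simple expectations is familiar from \cite{at,nic}, and Panahi \cite{panahi} compares the laws of zeros of two Gaussian processes in order to study training dynamics. Our algorithm is a proximal gradient homotopy \cite{xz}. Its analysis borrows from \cite{bp} the idea of controlling a path through the known law of each of its points.

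Section~\ref{sec:def} defines EqLasso from two Gaussian replicates of $X$, and Section~\ref{sec:main} states the main results. Section~\ref{sec:part} shows how to manufacture such replicates exactly from one noisy or incomplete matrix. Section~\ref{sec:sum} discusses limitations, and Section~\ref{sec:proofs} contains the proofs.

\section{EqLasso}\label{sec:def}

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|v\|_n=\|v\|/\sqrt n$ and $\|v\|_\Sigma=\|Xv\|_n$. The symbol $\TV$ denotes the total variation distance between laws. The letters $C,c$ denote positive universal constants that may change from line to line. Both $X$ and $y$ are fixed; a random response that is independent of the corruption is handled by conditioning.

The penalty $P:\R^p\to[0,\infty]$ is closed and convex, with $P(0)=0$ and $P(\beta)\ge\|\beta\|$. After rescaling, this allows any norm, to which one may add a ridge term or a convex constraint that admits the origin. As usual, $\prox_P(t)=\arg\min_\beta\{\|\beta-t\|^2/2+P(\beta)\}$.

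Until Section~\ref{sec:part} the data are $y$ and two replicates
\begin{equation}\label{eq:rep}
Z_1=X+\tau G_1,\qquad Z_2=X+\tau G_2,
\end{equation}
where $G_1,G_2$ have independent standard normal entries and $\tau>0$ is known. Choose $R,L>0$, and draw $a\sim N(0,I_n)$ and $b\sim N(0,I_p)$ independently. Wherever the quantities under the square roots are positive, define
\begin{equation}\label{eq:score}
\begin{split}
r(\beta)&=y-Z_2\beta+\tau\sqrt{R^2-\|\beta\|^2}\;a,\\
U(\beta)&=\frac1n\Big\{Z_1'r(\beta)+\tau\sqrt{nL^2-\|r(\beta)\|^2}\;b\Big\}.
\end{split}
\end{equation}
EqLasso solves the equation
\begin{equation}\label{eq:eq}
U(\beta)\in\lam\,\partial P(\beta).
\end{equation}

The square roots equalize the noise. For fixed $\beta$, the vector $r(\beta)$ is distributed as $y+\tau Rh-X\beta$. Given $r(\beta)=r$, the vector $U(\beta)$ is distributed as $X'r/n+\tau Lg/\sqrt n$. At each single point, therefore, (\ref{eq:eq}) looks like the optimality condition of (\ref{eq:target}). The difficulty is that a solution of (\ref{eq:eq}) depends on the noise, and that the equation is not monotone when $p>n$.

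We keep track of the subgradient and the residual as well as the coefficients. Let
\[
\Theta=\{\theta=(\beta,u,r):\ u\in\partial P(\beta),\ \|\beta\|<R,\ \|r\|_n<L\}.
\]
A \emph{root at level $\lam$} is a triple $\theta\in\Theta$ with $r=r(\beta)$ and $\lam u=U(\beta)$. The \emph{clean triple} $\theta^\circ_\lam=(\beta^\circ,u^\circ,r^\circ)$ consists of the minimizer of (\ref{eq:target}) together with
\[
r^\circ=y+\tau Rh-X\beta^\circ,\qquad \lam u^\circ=X'r^\circ/n+\tau Lg/\sqrt n .
\]
If there is no minimizer we set $\theta^\circ_\lam=\dagger$. Almost surely there is at most one. Indeed, the minimizers form the subdifferential of a fixed convex conjugate at a point that has a density.

The \emph{EqLasso triple} $\hat\theta_\lam=(\hat\beta,\hat u,\hat r)$ is the root found by following the regularization path. We start from $\beta=0$ at a large level $\mu$ and lower $\mu$ gradually to $\lam$, while iterating
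\begin{equation}\label{eq:iter}
\beta\ \leftarrow\ \prox_{\alpha\mu P}\big(\beta+\alpha U(\beta)\big).
\end{equation}
The step size and the schedule are given in Appendix~\ref{app:alg}.

\section{Theoretical Analysis}\label{sec:main}

\subsection{An exact identity}
Let $\theta$ be a root at level $\lam$, and let $Q$ be the Jacobian of $\prox_{\lam P}$ at $\beta+\lam u$. The \emph{index} of $\theta$ is the sign of $\det\{I-Q-\nabla U(\beta)Q\}$. For the $\ell_1$ penalty this is the sign of the principal minor of $-\nabla U(\beta)$ on the active set.

\begin{thm}\label{th:exact}
For every $X$, $y$, $P$ and $\lam>0$, almost surely every root has index $1$ or $-1$. For every Borel set $\mathcal B$ contained in a compact subset of $\Theta$,
\[
\E\sum_{\text{\rm roots }\theta\in\mathcal B}\mathrm{index}(\theta)=\Pr(\theta^\circ_\lam\in\mathcal B).
\]
\end{thm}

There is no condition on the design, the sample size or the noise level. To turn the identity into a statement about an estimator, we must show that roots of negative index are rare and that the algorithm finds a root.

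\subsection{Equivalence in total variation}
For a set $T$ of unit vectors let $\wid(T)=\E\sup_{v\in T}g'v$ be its Gaussian width. Fix $\kappa>0$, $k\ge1$ and $0<\eta\le1/2$. We call $T\subset\R^p$ \emph{admissible} if it is empty, or if
\[
v'\Sigma v\ge\kappa\ \text{ on }T,\qquad \wid(T)+\wid\big(\{Xv/\|Xv\|:v\in T\}\big)\le2\sqrt k .
\]
For example, any set of unit vectors in a subspace of dimension at most $k$ on which $\Sigma\ge\kappa I$ is admissible. For a triple $\theta=(\beta,u,r)$, put
\[
D_\eta(\theta)=\{\beta_1:\ \|\beta_1-\beta\|+\|u_1-u\|<\eta\text{ for some }u_1\in\partial P(\beta_1)\}.
\]
Let $T_\eta(\theta)$ be the closure of the set of normalized differences of distinct points of $D_\eta(\theta)$. These are the directions in which the solution can move under a small perturbation.

\begin{defn}[Stability condition]
A triple $\theta$ is stable if $\|\beta\|\le R/2$, $\|r\|_n\le L/2$ and $T_{2\eta}(\theta)$ is admissible. The symbol $\dagger$ is not stable.
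\end{defn}

For the Lasso, the points of $D_{2\eta}(\theta)$ are supported on the nearly active set $\{j:|u_j|>1-2\eta\}$. So the last requirement holds if this one set has at most $k$ elements and its Gram matrix has smallest eigenvalue at least $\kappa$. The group Lasso is treated in the same way. For the nuclear norm, the rank on $D_{2\eta}(\theta)$ is at most the number of singular values of $u$ above $1-2\eta$.

Throughout, we put
\[
\zeta=1+\tau^4/\kappa^2,
\]
and $K\ge2$ is an integer upper bound for $n$, $p$, $\tau$, $\|X\|_F$, $R$, $L$ and the reciprocals of $R,L,\lam,\kappa,\eta$. Our main result is the following.

\begin{thm}\label{th:tv}
Suppose that $L\ge4\|y\|_n+8\tau R$ and $n\ge C\zeta k$. Let $\delta=\sup_{\mu\ge\lam}\Pr(\theta^\circ_\mu\text{ is not stable})$. Then
\begin{equation}\label{eq:tv}
\TV(\hat\theta_\lam,\theta^\circ_\lam)\le K^C\big(\delta+e^{-cn/\zeta}\big).
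\end{equation}
Outside an event whose probability obeys the same bound, for every $\eps\in(0,1)$, at most $K^C\log(2/\eps)$ iterations of (\ref{eq:iter}) compute $\hat\beta$ to accuracy $\eps$.
\end{thm}

The quantity $\delta$ refers only to the clean convex problem. Nothing is assumed about $\Sigma$ in directions that the clean path does not approach, and no factor $\log p$ multiplies $k$.

The perturbation in (\ref{eq:target}) cannot be removed or reduced in order. To see this, fix $\tau\le1$, take $p=1$, $P=|\cdot|$, $\lam=1/2$ and $\|y\|_n=1$, and let $n\to\infty$. Consider two designs with $\|X\|_n=1$, coplanar with $y$, at angles $\pi/4$ and $\pi/4-\tau/(2\sqrt n)$ from it. They are at most $\tau/2$ apart, so the two laws of $(Z_1,Z_2)$ are within total variation $0.3$. The two values of $X'y/n$ exceed $\lam$ and differ by order $\tau/\sqrt n$. If $X'y/n$ is perturbed by $o_P(\tau/\sqrt n)$, the two clean Lasso laws become singular. Any procedure then misses one of them by at least $1/3$. With $R$ and $L$ of order one, the perturbation in (\ref{eq:target}) has exactly the order $\tau/\sqrt n$.

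\subsection{Arbitrary responses}
Under standard design conditions, $\delta$ is exponentially small whatever the response may be. Take any $B>0$ with $B\ge\|y\|_n$, and from now on set
\begin{equation}\label{eq:RL}
R=4B/\sqrt\kappa,\qquad L=4B+8\tau R .
\end{equation}

\begin{thm}\label{th:lasso}
Take $\eta=1/4$, and assume one of the following.

(a) $P=\|\cdot\|_1$, and for an integer $k\le p$ we have $\kappa\le v'\Sigma v\le\phi$ for all unit vectors $v$ with at most $k$ non-zero entries. Moreover,
\[
n\ge C\zeta k\log(ep/k),\qquad \lam\ge2L\sqrt{\phi/k}.
\]

(b) $P$ and $\lam>0$ are arbitrary, $\Sigma\ge\kappa I$ and $n\ge C\zeta p$.

\smallskip\noindent
Then $\TV(\hat\theta_\lam,\theta^\circ_\lam)\le K^Ce^{-cn/\zeta}$.
\end{thm}

Suppose that $\kappa,\phi,\tau$ are of order one and that $k\asymp n/\log p$. Then part (a) covers all $\lam\gtrsim B\sqrt{\log p/n}$, which is the usual range. It assumes neither a linear model nor a sparse parameter. It also applies when the Lasso does not select consistently: EqLasso then makes the same selection errors as (\ref{eq:target}), with the same probabilities.

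\subsection{Error bounds and sign consistency}
Now let $y=X\beta^*+w$, where $w\sim N(0,\sigma^2I_n)$ and $\beta^*$ has support $S$ of size $s\ge1$. Suppose that $\Sigma_{jj}=1$ for all $j$, and take a deterministic $B\ge\|\beta^*\|_\Sigma+2\sigma$ in (\ref{eq:RL}). The optimality condition for (\ref{eq:target}) reads
\begin{equation}\label{eq:kkt}
\Sigma(\beta^\circ-\beta^*)+\lam u^\circ=\xi,\qquad
\xi\sim N\Big(0,\frac{(\sigma^2+\tau^2R^2)\Sigma+\tau^2L^2I}{n}\Big).
\end{equation}
The ordinary Lasso satisfies the same equation with covariance $\sigma^2\Sigma/n$. Thus the entire effect of the corruption is a change in the covariance of one Gaussian vector. We give two illustrations. Write $\bar\sigma^2=\sigma^2+\tau^2(R^2+L^2)$.

\begin{corollary}\label{cor:rate}
Assume the conditions of Theorem~\ref{th:lasso}(a), and that $v'\Sigma v\ge\Omega\|v\|^2$ whenever $\|v_{S^c}\|_1\le3\|v_S\|_1$, where $\Omega>0$. With probability at least $1-K^Ce^{-cn/\zeta}-2pe^{-n\lam^2/(8\bar\sigma^2)}$,
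\[
\|\hat\beta-\beta^*\|\le2\lam\sqrt s/\Omega,\qquad\|\hat\beta-\beta^*\|_1\le8\lam s/\Omega .
\]
\end{corollary}

In the regime just described, with $B\asymp\sigma+\|\beta^*\|$, this is the known rate $(\sigma+\|\beta^*\|)\sqrt{s\log p/n}$. It is minimax up to the argument of the logarithm \cite{brt}. The next corollary uses only the design conditions under which \cite{coco} proves sign consistency.

\begin{corollary}\label{cor:sign}
Let $P=\|\cdot\|_1$. Assume $\|\Sigma_{S^c,S}\Sigma_{S,S}^{-1}\|_\infty\le1-\gamma$ with $\gamma\in(0,1]$, and $\Sigma_{S,S}\ge\kappa I$; here $\|\cdot\|_\infty$ is the largest absolute row sum. Take $\eta=\gamma/4$. Suppose that $n\ge C\zeta s$ and $\min_{j\in S}|\beta^*_j|>2\lam\|\Sigma_{S,S}^{-1}\|_\infty$, and put
\[
\delta_1=K^C\big\{e^{-n\gamma^2\lam^2/(32\bar\sigma^2)}+e^{-cn/\zeta}\big\}.
\]
Then $\Pr(\sgn\,\hat\beta=\sgn\,\beta^*)\ge1-\delta_1$. Moreover, the law of $\hat\beta_S$ is within total variation $\delta_1$ of
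\[
N\Big(\beta^*_S-\lam\Sigma_{S,S}^{-1}\,\sgn\,\beta^*_S,\ \
\frac{(\sigma^2+\tau^2R^2)\Sigma_{S,S}^{-1}+\tau^2L^2\Sigma_{S,S}^{-2}}{n}\Big).
\]
\end{corollary}

One may take $\lam\asymp\bar\sigma\sqrt{\log K/n}/\gamma$, whereas \cite{coco} requires $\lam\gg s\sqrt{\log p/n}$. The main point, however, is the second conclusion. The normal approximation holds jointly in $s$ dimensions and over all Borel sets, for $s$ as large as a small multiple of $n$.

\section{EqLasso under Two Types of Corruption}\label{sec:part}

\subsection{Additive error}
Suppose that we observe a single matrix $Z=X+A$. Assume that the $np$ entries of $A$ are jointly normal with mean zero and a known covariance whose largest eigenvalue is at most $\tau_0^2$. Errors may be correlated across both variables and observations.

Adding independent normal noise with the complementary covariance, we may assume that the entries of $A$ are independent $N(0,\tau_0^2)$. Draw a standard normal matrix $G$ and put $Z_1=Z+\tau_0G$ and $Z_2=Z-\tau_0G$. The two error matrices are jointly normal and uncorrelated, so (\ref{eq:rep}) holds with $\tau=\sqrt2\,\tau_0$.

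\subsection{Missing data}
Suppose that $|x_{ij}|\le X_{\max}$, and that the entries go missing independently with known probabilities $\pi_{ij}\le\pi$, where $0<\pi<1$. Doeblin's minorization converts these data exactly into the additive model; see \cite{lbp} for related reductions.

Let $\tau_0=X_{\max}/\Phi^{-1}(1-\pi/2)$, where $\Phi$ is the standard normal distribution function, and let $f_0$ be the $N(0,\tau_0^2)$ density. Then
\[
q(z)=f_0(|z|+X_{\max})/\pi
\]
is a probability density, and $\pi q(z)\le f_0(z-x)$ whenever $|x|\le X_{\max}$. Fill a missing cell with a draw from $q$. Replace an observed cell $x_{ij}$ by a draw from the density
\[
\{f_0(z-x_{ij})-\pi_{ij}q(z)\}/(1-\pi_{ij}),
\]
which can be done by rejection sampling. Averaging over the two cases shows that the new entries are independent $N(x_{ij},\tau_0^2)$. We have proved the following.

\begin{corollary}
All results of Section~\ref{sec:main} hold for both types of corruption, with $\tau=\sqrt2\,\tau_0$.
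\end{corollary}

\section{Summary}\label{sec:sum}

We have shown that corrupted covariates are enough to sample, up to a small total variation error, from the law of a convex estimator on the true covariates. The price is a Gaussian perturbation. The theorem is not tied to the $\ell_1$ penalty, so it also applies to the fused Lasso proposed as an extension in \cite{coco}.

The result has limits. It does not cover general sub-Gaussian or multiplicative errors, for which \cite{coco} gives error bounds. The choice (\ref{eq:RL}) needs a lower bound $\kappa$ on the relevant eigenvalues. Splitting the noise and bounding the two norms both inflate the variance, so we make no claim of efficiency, and for missing data we do not claim the best dependence on $\pi$. Finally, the schedule in Appendix~\ref{app:alg} is chosen for ease of proof. Its polynomial degree is large, and we have not studied practical step sizes.

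\section{Proofs}\label{sec:proofs}

Fix a level $\lam$. The map $(\beta,u)\mapsto t=\beta+\lam u$ is a homeomorphism from the graph of $\partial P$ onto $\R^p$, and $\beta=\prox_{\lam P}(t)$. In the coordinates $(t,r)$, the set $\Theta$ is open in $\R^{p+n}$, and $d\theta$ will denote Lebesgue measure in these coordinates. The proximal map is the $1$-Lipschitz gradient of a convex function. Hence its Jacobian $Q$ exists almost everywhere and is symmetric, with $0\le Q\le I$.

For a $p\times p$ matrix $A$ put $d_\theta(A)=\det(I-Q+AQ)$. Write $Q=OQ_0O'$, where the columns of $O$ are an orthonormal basis of the range of $Q$. Sylvester's determinant identity gives
\begin{equation}\label{eq:syl}
d_\theta(A)=\det(Q_0)\,\det(Q_0^{-1}-I+O'AO).
\end{equation}
In particular $d_\theta(\Sigma)\ge0$.

For $\theta\in\Theta$ let $m_a=(R^2-\|\beta\|^2)^{1/2}$ and $m_b=(nL^2-\|r\|^2)^{1/2}$, and define
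\begin{gather*}
H_1=G_1-\frac{rb'}{m_b},\qquad H_2=G_2+\frac{a\beta'}{m_a},\qquad
\hSig_\theta=\frac1n(X+\tau H_1)'(X+\tau H_2),\\
\Psi(\theta)=\Big(\frac{n\lam u-X'r}{\tau\sqrt nL},\ \frac{r-y+X\beta}{\tau R}\Big),\qquad
\Xi(\theta)=\Big(\frac{G_1'r+m_bb}{\sqrt nL},\ \frac{m_aa-G_2\beta}{R}\Big).
\end{gather*}
A triple $\theta\in\Theta$ is a root if and only if $\Psi(\theta)=\Xi(\theta)$. It satisfies the clean optimality conditions if and only if $\Psi(\theta)=(g,h)$. At a root, differentiating (\ref{eq:score}) gives $-\nabla U(\beta)=\hSig_\theta$.

\subsection{Proof of Theorem \ref{th:exact}}
Let $\varphi$ be the standard normal density on $\R^{p+n}$, and let $c_0=n^p(\tau\sqrt nL)^{-p}(\tau R)^{-n}$. We first prove a Kac--Rice formula.

\begin{lemma}\label{lem:kr}
For every Borel function $f\ge0$ and every Borel set $\mathcal B\subset\Theta$,
\begin{align}
\E\sum_{\text{\rm roots }\theta}f(\theta,H_1,H_2)&=c_0\int_\Theta\varphi(\Psi(\theta))\,\E\big[f(\theta,H_1,H_2)\,|d_\theta(\hSig_\theta)|\big]\,d\theta,\label{eq:kr}\\
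\Pr(\theta^\circ_\lam\in\mathcal B)&=c_0\int_{\mathcal B}\varphi(\Psi(\theta))\,d_\theta(\Sigma)\,d\theta.\label{eq:kr0}
\end{align}
In the integral in (\ref{eq:kr}), $\theta$ is fixed and the expectation is unconditional.
\end{lemma}

\begin{proof}
For fixed $\theta$, the vector $\Xi(\theta)$ is standard normal. It is uncorrelated with $(H_1,H_2)$. For instance, the $i$th entry of $m_aa-G_2\beta$ and the $(i,j)$ entry of $H_2$ have covariance $\beta_j-\beta_j=0$. The computation for $H_1$ is the same, and all other pairs involve disjoint variables. Hence $\Xi(\theta)$ is independent of $(H_1,H_2)$.

Condition on $(G_1,G_2)$. Then $\theta$ is a root if and only if $F(\theta)=(b,a)$, where
\[
F(\theta)=\Big(\frac{n\lam u-Z_1'r}{\tau m_b},\ \frac{r-y+Z_2\beta}{\tau m_a}\Big)
\]
is locally Lipschitz on $\Theta$. Its Jacobian with respect to $(t,r)$ is
\begin{equation}\label{eq:block}
\begin{pmatrix}(\tau m_b)^{-1}I_p&0\\0&(\tau m_a)^{-1}I_n\end{pmatrix}
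\begin{pmatrix}n(I-Q)&-(X+\tau H_1)'\\(X+\tau H_2)Q&I_n\end{pmatrix},
\end{equation}
where $H_1,H_2$ are evaluated at $(b,a)=F(\theta)$. The second factor has determinant $n^pd_\theta(\hSig_\theta)$. Put $c_\theta=(\sqrt nL/m_b)^p(R/m_a)^n$. By the area formula (\ref{eq:area}), the conditional expectation of the sum in (\ref{eq:kr}) is
\[
c_0\int_\Theta c_\theta\,\varphi(F(\theta))\,f(\theta,H_1,H_2)\,|d_\theta(\hSig_\theta)|\,d\theta .
\]
Now $c_\theta\varphi(F(\theta))$ is the conditional density of $\Xi(\theta)$ given $(G_1,G_2)$, evaluated at $\Psi(\theta)$. By Bayes' rule, the expectation of the integrand over $(G_1,G_2)$ equals
\[
\varphi(\Psi(\theta))\,\E\big[f\,|d_\theta(\hSig_\theta)|\ \big|\ \Xi(\theta)=\Psi(\theta)\big].
\]
The conditioning can be dropped by independence, which proves (\ref{eq:kr}).

For (\ref{eq:kr0}), apply the area formula to $\Psi$. Its Jacobian determinant is $c_0d_\theta(\Sigma)\ge0$, and almost every $(g,h)$ has at most one preimage.
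\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}]
By (\ref{eq:kr}), almost surely there is no root at which $Q$ is undefined or $d_\theta(\hSig_\theta)=0$. For fixed $\theta$, the rows of the second factor in (\ref{eq:block}) are independent. Indeed, row $j\le p$ involves only $b_j$ and column $j$ of $G_1$, and row $p+i$ involves only $a_i$ and row $i$ of $G_2$. A determinant is linear in each row, and $H_1,H_2$ have mean zero. Therefore
\begin{equation}\label{eq:unb}
\E\,d_\theta(\hSig_\theta)=d_\theta(\Sigma).
\end{equation}
Apply (\ref{eq:kr}) separately to the roots in $\mathcal B$ of index $1$ and of index $-1$. Both expectations are finite, because the integrands are bounded on compact subsets of $\Theta$. Subtract, and use (\ref{eq:unb}) and (\ref{eq:kr0}).
\end{proof}

\subsection{Proof of Theorem \ref{th:tv}}
Call $\theta$ \emph{weakly stable} if $\|\beta\|\le3R/4$, $\|r\|_n\le3L/4$ and $T_\eta(\theta)$ is admissible. For such $\theta$ define
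\[
W_\theta=\sup_{v_1,v_2\in T_\eta(\theta)}\frac{|v_1'(\hSig_\theta-\Sigma)v_2|}{\|v_1\|_\Sigma\|v_2\|_\Sigma},
\]
with $W_\theta=0$ if $T_\eta(\theta)$ is empty. Suprema of continuous functions over $T_\eta(\theta)$ are lower semicontinuous in $\theta$, so all these notions are Borel. The next lemma bounds the unsigned number of weakly stable roots.

\begin{lemma}\label{lem:count}
Suppose $n\ge C\zeta k$, and let $\eps_n=Ce^{-cn/\zeta}$. At every level $\lam$ and for every Borel set $\mathcal B$,
\begin{align}
\E\,\#\{\text{\rm weakly stable roots in }\mathcal B\}&\le(1+2\eps_n)\Pr(\theta^\circ_\lam\in\mathcal B),\label{eq:dom}\\
\E\,\#\{\text{\rm weakly stable roots with }W_\theta>1/2\}&\le\eps_n.\label{eq:bad}
\end{align}
\end{lemma}

\begin{proof}
Fix a weakly stable $\theta$ at which $Q$ exists, and write $T=T_\eta(\theta)$. If $T$ is empty then $Q=0$, so the ratio $\Delta$ below equals one and $W_\theta=0$. Assume that $T$ is not empty.

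\emph{Step 1: the size of $W_\theta$.}
Let $z\ge0$ and $A=\sqrt k+z$. By (\ref{eq:gauss}), the following hold for all $v,v_1,v_2\in T$, outside an event of probability $Ce^{-z^2/2}$:
\begin{gather*}
|b'v|,\quad\frac{|a'Xv|}{\|Xv\|},\quad\frac{|a'G_1v|}{\|a\|},\quad\frac{|(Xv_1)'G_iv_2|}{\|Xv_1\|}\ \le\ CA\qquad(i=1,2),\\
\|a\|,\ \|G_2v\|\le C(\sqrt n+A),\qquad|(G_1v_1)'G_2v_2|\le CA(\sqrt n+A).
\end{gather*}
For the last bound, write the inner product as $(\|G_1v_1+G_2v_2\|^2-\|G_1v_1-G_2v_2\|^2)/4$. Then apply the third inequality in (\ref{eq:gauss}) to the matrix $[G_1,G_2]$ and the unit vectors $(v_1,\pm v_2)/\sqrt2$.

Weak stability gives $\|\beta\|/m_a\le2$ and $\|r\|/m_b\le2$. Expanding $\hSig_\theta$, we obtain
\[
n|v_1'(\hSig_\theta-\Sigma)v_2|\le C\tau A(\|Xv_1\|+\|Xv_2\|)+C\tau^2A(\sqrt n+A).
\]
We have $\|Xv_i\|^2\ge n\kappa$ and $\tau^2/\kappa\le\sqrt\zeta\le\zeta$. It follows that
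\[
\Pr\Big(W_\theta>C\big\{A\sqrt{\zeta/n}+A^2\zeta/n\big\}\Big)\le Ce^{-z^2/2}.
\]
Taking $z=c\sqrt{n/\zeta}$ gives $\Pr(W_\theta>1/2)\le Ce^{-cn/\zeta}$. Integrating the tail gives
\[
(\E W_\theta^{4k})^{1/(4k)}\le C\big(\sqrt{\zeta k/n}+\zeta k/n\big)\le1 .
\]

\emph{Step 2: the determinant.}
Every vector in the range of $Q$ is a limit of difference quotients of $\prox_{\lam P}$ at $t$. Hence the unit sphere of that range lies in $T$. The unit sphere of an $m$-dimensional space has width at least $\sqrt{m/2}$, so admissibility implies $\mathrm{rank}(Q)\le2k$. It also implies
\[
V:=Q_0^{-1}-I+O'\Sigma O\ \ge\ O'\Sigma O\ \ge\ \kappa I .
\]
By (\ref{eq:syl}), $d_\theta(\Sigma)>0$ and
\[
\Delta:=\frac{d_\theta(\hSig_\theta)}{d_\theta(\Sigma)}=\det\big\{I+V^{-1/2}O'(\hSig_\theta-\Sigma)OV^{-1/2}\big\}.
\]
The matrix added to $I$ has norm at most $W_\theta$. Thus $\Delta>0$ when $W_\theta\le1/2$, and $|\Delta|\le(1+W_\theta)^{2k}$ always. Step 1 gives $\E\Delta^2\le16^k$. By the Cauchy--Schwarz inequality,
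\[
\E\big[|\Delta|\,1(W_\theta>1/2)\big]\le4^k\Pr(W_\theta>1/2)^{1/2}\le\eps_n,
\]
provided the constant in $n\ge C\zeta k$ is large enough. Since $\E\Delta=1$ by (\ref{eq:unb}), we also get $\E|\Delta|\le1+2\eps_n$. Insert these two bounds in (\ref{eq:kr}) and compare with (\ref{eq:kr0}).
\end{proof}

We now show that the algorithm moves from one root to the next. Let $\mathcal A$ be the event that $\|G_1\|_F$, $\|G_2\|_F$ and $\|b\|$ are at most $2K$, and that $\|a\|_n\le2$. By Gaussian concentration, $\Pr(\mathcal A^c)\le Ce^{-cn}$. On the region
\[
\mathcal R=\{\beta:\ \|\beta\|\le3R/4,\ \|r(\beta)\|_n\le3L/4\},
\]
both square roots in (\ref{eq:score}) are at least $1/(2K)$. Hence there is a universal integer $C_1\ge3$ for which $M=K^{C_1}$ satisfies, on $\mathcal A$,
\begin{equation}\label{eq:M}
\|\nabla r\|\le M\ \text{ on }\{\|\beta\|\le3R/4\},\qquad
2\|U\|,\ \|\nabla U\|,\ \|\nabla^2U\|\le M\ \text{ on }\mathcal R .
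\end{equation}
Note that $M\ge8$ and $M\ge K$. We use $\alpha=M^{-4}$, the levels $\lam_j$ and the maps $\Gamma_j$ of Appendix~\ref{app:alg}. Put $\varrho=M^{-7}$, and for a triple $\theta=(\beta,u,r)$ let
\[
\mathcal C(\theta)=\{\beta_1\in\overline{D_\eta(\theta)}:\ \|\beta_1-\beta\|\le\varrho\}.
\]

\begin{lemma}\label{lem:step}
On $\mathcal A$, let $\theta$ be a stable root at level $\lam_{j-1}$ with $W_\theta\le1/2$. Then there is a weakly stable root $\theta^+=(\beta^+,u^+,r^+)$ at level $\lam_j$ with the following property. For all $\beta_1\in\mathcal C(\theta)$ and all $m\ge M^6$,
\[
\Gamma_j^m(\beta_1)\in\mathcal C(\theta^+),\qquad\|\Gamma_j^m(\beta_1)-\beta^+\|\le2\varrho\,e^{-m/M^6}.
\]
\end{lemma}

\begin{proof}
We begin with an observation that holds for any triple $\theta$ with $u\in\partial P(\beta)$. Suppose that $\|t_1-\beta-\alpha\lam_ju\|\le\varrho$, and let $\bar\beta=\prox_{\alpha\lam_jP}(t_1)$ and $\bar u=(t_1-\bar\beta)/(\alpha\lam_j)\in\partial P(\bar\beta)$. Both the proximal map and the identity minus that map are nonexpansive. Therefore
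\begin{equation}\label{eq:obs}
\|\bar\beta-\beta\|\le\varrho,\qquad\|\bar\beta-\beta\|+\|\bar u-u\|\le\varrho(1+M^5)<\eta,
\end{equation}
and so $\bar\beta\in\mathcal C(\theta)$.

Now let $\theta$ be as in the statement. By stability and (\ref{eq:M}), the ball of radius $\varrho$ about $\beta$ lies in $\mathcal R$. For $\beta_1,\beta_2\in\mathcal C(\theta)$, the difference $v=\beta_1-\beta_2$ is zero or a multiple of an element of $T_\eta(\theta)$. Hence $v'\hSig_\theta v\ge\|v\|^2/(2M)$. Since $\nabla U(\beta)=-\hSig_\theta$, and $\nabla U$ varies from this value by at most $M\varrho$ on the ball,
\[
v'\{U(\beta_1)-U(\beta_2)\}\le-\|v\|^2/(4M).
\]
Consequently
\[
\|v+\alpha\{U(\beta_1)-U(\beta_2)\}\|^2\le\big(1-\tfrac12M^{-5}+M^{-6}\big)\|v\|^2\le q^2\|v\|^2,\qquad q=1-M^{-6}.
\]

We have $U(\beta)=\lam_{j-1}u$, so $\|u\|\le M^2$. Also $\lam_{j-1}-\lam_j=M^{-11}$. For $\beta_1\in\mathcal C(\theta)$ we deduce
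\[
\|\beta_1+\alpha U(\beta_1)-\beta-\alpha\lam_ju\|\le q\varrho+M^{-13}=\varrho .
\]
By the observation, $\Gamma_j$ maps the closed set $\mathcal C(\theta)$ into itself, and it contracts this set by the factor $q$. Its fixed point $\beta^+$ defines a root $\theta^+$ at level $\lam_j$. By (\ref{eq:obs}) we have $D_\eta(\theta^+)\subset D_{2\eta}(\theta)$. Since $\beta^+\in\mathcal R$, the root $\theta^+$ is weakly stable.

Finally, at the $m$th iteration the argument of the proximal map is within $2\varrho q^m$ of $\beta^++\alpha\lam_ju^+$. This is at most $\varrho$ when $m\ge M^6$. Applying the observation to $\theta^+$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tv}]
Let $\mathcal E$ be the event that, at each of the levels $\lam_0,\dots,\lam_{M^{12}}$, every weakly stable root is stable and has $W_\theta\le1/2$. Apply (\ref{eq:dom}) to the set of triples that are not stable, and add (\ref{eq:bad}). A union bound gives
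\[
\Pr(\mathcal E^c)\le(M^{12}+1)\{(1+2\eps_n)\delta+\eps_n\}.
\]

Work on $\mathcal A\cap\mathcal E$. We have $\|r(0)\|_n\le\|y\|_n+2\tau R\le L/4$, so $0\in\mathcal R$, and $u_0=U(0)/\lam_0$ has norm at most $1/2$. Because $P\ge\|\cdot\|$ and $P(0)=0$, we have $u_0\in\partial P(0)$. Thus $\theta_0=(0,u_0,r(0))$ is a root at level $\lam_0$. Any $u_1\in\partial P(\beta_1)$ satisfies $u_1'\beta_1\ge P(\beta_1)\ge\|\beta_1\|$, so $\|u_1\|<1$ forces $\beta_1=0$. Hence $D_\eta(\theta_0)=\{0\}$, and $\theta_0$ is weakly stable.

The algorithm starts in $\mathcal C(\theta_0)$. On $\mathcal E$, Lemma~\ref{lem:step} can be applied at each level in turn. The iterates therefore converge, at the stated geometric rate, to a weakly stable root at level $\lam$. For every Borel set $\mathcal B$, possibly containing $\dagger$, (\ref{eq:dom}) now gives
\[
\Pr(\hat\theta_\lam\in\mathcal B)\le\Pr(\mathcal A^c)+\Pr(\mathcal E^c)+\Pr(\theta^\circ_\lam\in\mathcal B)+2\eps_n .
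\]
Both laws are probability measures, so this one-sided bound implies (\ref{eq:tv}). The number of iterations needed for accuracy $\eps$ is at most $M^{18}+\lceil M^6\log(2/\eps)\rceil$.
\end{proof}

\subsection{Proof of Theorem \ref{th:lasso}}
By Theorem~\ref{th:tv} it suffices to show that $\delta\le Ce^{-cn/\zeta}$. Put $\eps_0=1/40$, $\omega=\tau Lg/\sqrt n$ and $\tilde y=y+\tau Rh$.

\emph{Part (a).} For $J\subset\{1,\dots,p\}$ let $\Pi_J$ be the projection onto the span of the columns of $X$ indexed by $J$. Consider the event
\[
\|h\|_n\le2,\qquad\max_{|J|\le k}\max\big(\|g_J\|,\|\Pi_Jh\|\big)\le\eps_0\sqrt{n/\zeta}.
\]
By Gaussian concentration and a union bound over the at most $(ep/k)^k$ sets of size $k$, it fails with probability at most $Ce^{-cn/\zeta}$. On this event $\|\tilde y\|_n\le L/4$. Recall that $L=R(\sqrt\kappa+8\tau)$, $\tau^2\le\kappa\zeta$ and $\tau^4\le\kappa^2\zeta$. For $|J|\le k$ we obtain
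\begin{equation}\label{eq:small}
\|\omega_J\|\le\eps_0L\sqrt\kappa,\qquad\|\omega_J\|\le9\eps_0R\kappa,\qquad\tau R\|\Pi_Jh\|_n\le\eps_0R\sqrt\kappa .
\end{equation}

Fix $\mu\ge\lam$. Split any $\beta$ into blocks $J_0,J_1,\dots$ of size $k$, in decreasing order of magnitude. Then $\sum_{i\ge1}\|\beta_{J_i}\|\le\|\beta\|_1/\sqrt k$, and hence $\sqrt\kappa\|\beta_{J_0}\|\le\|\beta\|_\Sigma+\sqrt{\phi/k}\,\|\beta\|_1$. It follows that
\[
\omega'\beta\le\eps_0L\big(\|\beta\|_\Sigma+2\sqrt{\phi/k}\,\|\beta\|_1\big)\le\eps_0L\|\beta\|_\Sigma+\eps_0\mu\|\beta\|_1 .
\]
The objective (\ref{eq:target}) at level $\mu$ is therefore coercive. Let $(\beta,u,r)$ be the clean triple, so that $X'r/n+\omega=\mu u$. Multiplying by $\beta$ gives
\begin{equation}\label{eq:inner}
r'X\beta/n=\mu u'\beta-\omega'\beta\ge-\eps_0L\|\beta\|_\Sigma .
\end{equation}
Hence
\[
\|r\|_n^2=\|\tilde y\|_n^2-\|\beta\|_\Sigma^2-2r'X\beta/n\le L^2/16+\eps_0^2L^2\le L^2/4 .
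\]

Suppose that $|u_j|>1/2$ on a set $J$ of size $k$. Then
\[
\mu\sqrt k/2<\|X_J'r/n+\omega_J\|\le L\sqrt\phi/2+\eps_0L\sqrt\kappa<L\sqrt\phi,
\]
which contradicts the lower bound on $\lam$. So the nearly active set has fewer than $k$ elements. It follows that $T_{2\eta}$ is admissible and that $\beta$ has fewer than $k$ non-zero entries. Finally, (\ref{eq:small}) and $u'\beta\ge0$ give
\[
\|\beta\|_\Sigma^2\le\tilde y'X\beta/n+\omega'\beta\le\|\beta\|_\Sigma\big(B+10\eps_0R\sqrt\kappa\big).
\]
Thus $\|\beta\|\le R/4+10\eps_0R=R/2$, and the triple is stable.

\emph{Part (b).} Take $k=p$ and use the same event. Every set of unit vectors is now admissible, and the objective is strongly convex. Inequality (\ref{eq:inner}) follows directly from $u'\beta\ge0$ and $\|\omega\|\le\eps_0L\sqrt\kappa$. The bounds on $\|r\|_n$ and $\|\beta\|$ follow as before. \qed

\subsection{Proofs of Corollaries \ref{cor:rate} and \ref{cor:sign}}
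Outside an event of probability $e^{-n/2}$ we have $\|w\|_n\le2\sigma$, and then $\|y\|_n\le B$. We apply the theorems conditionally on $w$ and average. This is legitimate because total variation is convex. Write $v=\beta^\circ-\beta^*$. Each $\xi_j$ in (\ref{eq:kkt}) has variance $\bar\sigma^2/n$.

\begin{proof}[Proof of Corollary \ref{cor:rate}]
The event $\|\xi\|_\infty\le\lam/2$ fails with probability at most $2pe^{-n\lam^2/(8\bar\sigma^2)}$. On this event, multiplying (\ref{eq:kkt}) by $v$ gives
\[
v'\Sigma v\le\tfrac32\lam\|v_S\|_1-\tfrac12\lam\|v_{S^c}\|_1 .
\]
Hence $\|v_{S^c}\|_1\le3\|v_S\|_1$. It follows that $\Omega\|v\|^2\le\frac32\lam\sqrt s\|v\|$ and $\|v\|_1\le4\sqrt s\|v\|$. Theorem~\ref{th:lasso} transfers these bounds to $\hat\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sign}]
Let $\mathcal F$ be the event that $\|\xi\|_\infty\le\gamma\lam/4$, $\|w\|_n\le2\sigma$ and $\|h\|_n\le2$. Then
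\[
\Pr(\mathcal F^c)\le2pe^{-n\gamma^2\lam^2/(32\bar\sigma^2)}+2e^{-n/2}.
\]
We use the primal-dual witness construction of \cite{wain}. On $\mathcal F$, fix $\mu\ge\lam$, and let $\beta$ minimize (\ref{eq:target}) at level $\mu$ among vectors supported on $S$. Define $u$ by (\ref{eq:kkt}) at level $\mu$, and put $v=\beta-\beta^*$. Then
\[
v_S=\Sigma_{S,S}^{-1}(\xi_S-\mu u_S),\qquad
\mu u_{S^c}=\xi_{S^c}-\Sigma_{S^c,S}\Sigma_{S,S}^{-1}(\xi_S-\mu u_S).
\]
Therefore $\|u_{S^c}\|_\infty\le1-\gamma/2=1-2\eta$. So $\beta$ is the clean solution, and $T_{2\eta}$ is admissible with $k=s$.

Next, $\beta'\Sigma v=\beta'\xi-\mu\|\beta\|_1\le0$, which gives $\|\beta\|_\Sigma^2+\|v\|_\Sigma^2\le\|\beta^*\|_\Sigma^2$. Hence $\|\beta\|\le B/\sqrt\kappa\le R/2$. The residual $r=w+\tau Rh-Xv$ satisfies $\|r\|_n\le B+2\tau R\le L/2$. The clean triple is thus stable on $\mathcal F$ at every level $\mu\ge\lam$. Theorem~\ref{th:tv} applies given $w$, with $\delta\le\Pr(\mathcal F^c\mid w)$.

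At $\mu=\lam$ we have $\|v\|_\infty\le2\lam\|\Sigma_{S,S}^{-1}\|_\infty$, so the signs are correct on $\mathcal F$. There
\[
\beta^\circ_S=\beta^*_S-\lam\Sigma_{S,S}^{-1}\,\sgn\,\beta^*_S+\Sigma_{S,S}^{-1}\xi_S,
\]
and the right side has the stated normal law.
\end{proof}

\appendix

\section{Algorithm for computing EqLasso}\label{app:alg}
Let $M=K^{C_1}$, with $C_1$ as in (\ref{eq:M}). Set $\alpha=M^{-4}$ and, for $0\le j\le M^{12}$,
\[
\lam_j=\lam+M-jM^{-11},\qquad\Gamma_j(\beta)=\prox_{\alpha\lam_jP}\big(\beta+\alpha U(\beta)\big).
\]
\begin{enumerate}
\item Draw $a$ and $b$ once, and set $\beta=0$.
\item For $j=1,\dots,M^{12}$, apply $\Gamma_j$ to $\beta$ a total of $M^6$ times.
\item Continue to apply the last map. Let $\hat\beta$ be the limit, and return $\hat\theta_\lam=(\hat\beta,U(\hat\beta)/\lam,r(\hat\beta))$.
\end{enumerate}
If an iterate leaves the domain of $U$, or if there is no limit in that domain, set $\hat\theta_\lam=\dagger$. One iteration uses one proximal evaluation and $O(np)$ real arithmetic operations.

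\section{Gaussian inequalities and the area formula}
Let $g$ be a standard normal vector and $G$ an $n\times m$ standard normal matrix. Let $T\subset\R^m$ and $T_1\subset\R^n$ be sets of unit vectors. For $z\ge0$, each of the following holds with probability at least $1-2e^{-z^2/2}$:
\begin{equation}\label{eq:gauss}
\begin{gathered}
\sup_{v\in T}g'v\le\wid(T)+z,\qquad
\sup_{e\in T_1,\,v\in T}e'Gv\le\wid(T_1)+\wid(T)+z,\\
\sup_{v\in T}\big|\,\|Gv\|-\sqrt n\,\big|\le\wid(T)+1+z .
\end{gathered}
\end{equation}
These follow from Gaussian concentration and the comparison inequalities of Chevet and Gordon \cite{gordon85,gordon88}. The sets $T_\eta(\theta)$ are symmetric, so absolute values may be inserted in the first two bounds.

If $F$ is a locally Lipschitz map from an open set $\Theta\subset\R^m$ to $\R^m$, and $f\ge0$ is Borel, the area formula \cite[Section 3.3]{eg} states that
\begin{equation}\label{eq:area}
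\int_{\R^m}\ \sum_{\theta:F(\theta)=z}f(\theta)\,dz=\int_\Theta f(\theta)\,|\det\nabla F(\theta)|\,d\theta .
\end{equation}

\end{document}
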